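# A short proof of the formula counting planar tight maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouttier, Guitter and Miermont found an explicit formula for the number of planar tight maps with prescribed boundary lengths. We derive it in a few pages from Tutte's root-edge recursion, treating all parities and all marked vertices at once. The main observation is that adding a face of degree one acts on map counts through a surjective differential operator. It therefore suffices to check the formula after adding three such faces, and there it reduces to Lagrange inversion.

## 1. Introduction

Maps are connected, drawn on the oriented sphere, and considered up to orientation-preserving homeomorphism. A *tight map* is a map with some marked vertices, such that every vertex of degree 1 is marked. Its *boundaries* are its faces and its marked vertices. The *length* of a face is its degree, and the length of a marked vertex is 0. Let $N_{0,n}(d_1,\dots,d_n)$ be the number of planar tight maps with $n$ labelled boundaries of lengths $d_1,\dots,d_n$.

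Let $r,s\ge0$ be integers, $\epsilon\in\{-1,0,1\}$ and $m\in\frac12\mathbb Z_{\ge0}$. Write $j=r+s$ and $e=s+1+\epsilon$. If $m-e/2\in\mathbb Z$, put
$$
\pi^{(\epsilon)}_{r,s}(m)=\binom js\binom{m-\frac e2+j}{j}\binom{m+\frac e2-1}{j}
=\binom js\frac1{j!^2}\prod_{h=1}^{j}\Big(m^2-\big(h-\tfrac e2\big)^2\Big). \tag{1}
$$
Otherwise put $\pi^{(\epsilon)}_{r,s}(m)=0$.

Let $\mathcal I_n$ be the set of families $(\epsilon_i,r_i,s_i)_{1\le i\le n}$ of elements of $\{0,1\}\times\mathbb Z_{\ge0}^2$ such that
$$
\sum\epsilon_i=\sum r_i+1,\qquad \sum(1-\epsilon_i)=\sum s_i+2,\qquad \sum s_i\ge1 .
$$

**Theorem 1** (Bouttier–Guitter–Miermont [4, §5.4]). *Let $n\ge3$, and let $m_1,\dots,m_n\in\frac12\mathbb Z_{\ge0}$ be not all zero. Then $N_{0,n}(2m_1,\dots,2m_n)$ equals the symmetric quasi-polynomial $\Sigma_1+\Sigma_2+\Sigma_3$, where*
$$
\begin{aligned}
\Sigma_1&=\sum_{\mathcal I_n}\Big(\sum_i r_i\Big)!\,\Big(\sum_i\epsilon_is_i\Big)\Big(\sum_i s_i-1\Big)!\,\prod_{i=1}^n\pi^{(\epsilon_i)}_{r_i,s_i}(m_i),\\
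\Sigma_2&=(n-3)!\sum_{r_1+\dots+r_n=n-3}\ \sum_{j<l}\pi^{(0)}_{r_j,0}(m_j)\,\pi^{(0)}_{r_l,0}(m_l)\prod_{i\ne j,l}\pi^{(1)}_{r_i,0}(m_i),\\
\Sigma_3&=(n-3)!\sum_{r_1+\dots+r_n=n-3}\pi^{(-1)}_{r_1,0}(m_1)\prod_{i=2}^n\pi^{(1)}_{r_i,0}(m_i).
\end{aligned}
$$
*Moreover, $\Sigma_1$, $\Sigma_2$, $\Sigma_3$ vanish unless the number of odd lengths is, respectively, at least three, exactly two, or zero.*

The last sentence separates the formula into the three enumeration theorems of [4, §2].

### Previous work

Norbury [13] proved that $N_{0,n}$ is a quasi-polynomial, and Do and Norbury [9] treated zero lengths. When at most two lengths are odd, Theorem 1 has a short deduction from Tutte's slicings formula [15]; see [4, §3.1]. The bipartite formula was later extended to irreducible maps [3] and to maps with inner faces [5].

For arbitrary parities, the only proof I know is the original one in [4]. It enumerates petal trees and petal necklaces, decomposes tight slices recursively, and cuts annular maps along geodesics in their universal cover. It then counts two-type forests and symmetrizes the result by a series of "transmutation relations".

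### What is new

We give a short, non-bijective proof of Theorem 1. It passes through a compact differential identity, Theorem 2, which is symmetric from the outset.

Planar maps with two distinguished faces of degree one have a classical generating function (Lemma 3). Much of the work in [4] goes into passing from such special faces to faces of arbitrary degree. The new step, in §2.3, does this with two applications of the product rule and the fact that every polynomial has an antiderivative.

The other ingredients are known, and we credit and reprove them where they occur. Nothing from [4] is assumed. We use two standard facts without proof.

* A planar map with at least three labelled faces or vertices has no nontrivial automorphism. (Such an automorphism is a rotation, and fixes only two cells.)
* The number of sequences of $d\ge1$ rooted plane trees with $(\ell-d)/2$ edges in total is the ballot number $\frac d\ell\binom{\ell}{(\ell-d)/2}$ [11, Note I.38].

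## 2. Maps with arbitrary face degrees

For $\ell_1,\dots,\ell_k\ge0$, define
$$
\langle x^{\ell_1},\dots,x^{\ell_k}\rangle_u=\sum u^{\#\text{vertices}} .
$$
The sum is over all planar maps, tight or not, with exactly $k$ labelled faces of degrees $\ell_1,\dots,\ell_k$, each having a distinguished corner. Extend the bracket multilinearly to polynomials in $x$. We include the map with one vertex and no edge, so $\langle1\rangle_u=u$. For $k\ge2$, the bracket vanishes if an entry is constant.

Put $X=z+v+u/z$. For a polynomial $f$, define two polynomials in $u,v$ by
$$
A_f=[z^{-1}]f'(X),\qquad B_f=[z^0]f'(X).
$$
Since $X$ is invariant under $z\mapsto u/z$, every polynomial $p$ satisfies
$$
[z^{-j}]p(X)=u^j[z^j]p(X). \tag{2}
$$
Differentiating the definitions and using (2) gives
$$
\partial_uA_f=[z^0]f''(X)=\partial_vB_f,\qquad \partial_vA_f=[z^{-1}]f''(X)=u\,\partial_uB_f. \tag{3}
$$

**Theorem 2.** *Let $n\ge3$, $1\le k\le n$ and $f_1,\dots,f_k\in\mathbb Q[x]$. Set $(A_i,B_i)=(A_{f_i},B_{f_i})$ for $i\le k$, and $(A_i,B_i)=(1,0)$ for $k<i\le n$. Write $A_I=\prod_{i\in I}A_i$ and $B_J=\prod_{i\in J}B_i$. Then*
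$$
\begin{aligned}
\partial_u^{\,n-k}\big\langle f_1(x+v),\dots,f_k(x+v)\big\rangle_u
={}&\sum_{\substack{I\sqcup J=[n]\\ |I|\ge1,\ |J|\ge3}}\partial_u^{|I|-1}\partial_v^{|J|-3}\big(B_J\,\partial_vA_I\big)\\
&+\sum_{\substack{I\sqcup J=[n]\\ |J|=2}}\partial_u^{n-3}\big(A_IB_J\big)+\partial_u^{n-3}\big(A_{[n]}/u\big).
\end{aligned}\tag{4}
$$

For at most two odd faces, a formula of a similar differential shape is due to Collet and Fusy [8].

To prove Theorem 2, we work in the ring $\Lambda=\mathbb Q[u^{\pm1},v][[t_1,\dots,t_n]]$. Set
$$
f=\sum_{i\le k}t_if_i,\qquad g(x)=f(x+v),\qquad \tau=\sum_{i>k}t_i,
$$
$$
A=\sum_{i=1}^nt_iA_i=A_f+\tau,\qquad B=\sum_{i=1}^nt_iB_i=B_f .
$$
By Taylor's formula in $u$, the left side of (4) is the coefficient of $t_1\cdots t_n$ in
$$
F=\sum_{j\ge1}\frac1{j!}\langle\underbrace{g,\dots,g}_{j}\rangle_{u+\tau}.
$$
Let $R,S\in\Lambda$ be the unique solution, obtained by iteration, of
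$$
R=u+A(R,S),\qquad S=v+B(R,S). \tag{5}
$$

### 2.1. Tutte's recursion

The next lemma is a form of the classical one-cut solution [1, 2, 6]. The substitution in its proof is the Zhukovsky transformation, used as in [10, Ch. 3].

**Lemma 3.** $\partial_v^2F=R-u-\tau$.

*Proof.* Write $g'(x)=\sum_pg_px^p$, and let
$$
W_\ell=\sum_{j\ge0}\frac1{j!}\langle x^\ell,\underbrace{g,\dots,g}_j\rangle_{u+\tau}.
$$
This series counts rooted maps whose root face has degree $\ell$, with weight $u+\tau$ per vertex and $g_p$ per other face of degree $p+1$. Deleting the root edge either splits the map in two or merges the root face with another face. This gives Tutte's recursion [16]:
$$
W_0=u+\tau,\qquad W_{\ell+1}=\sum_{i+j=\ell-1}W_iW_j+\sum_pg_pW_{\ell+p}\quad(\ell\ge0). \tag{6}
$$
Since $\partial_vg=g'$, the case $\ell=0$ gives
$$
W_1=\sum_pg_pW_p=\partial_vF .
$$

The $g_p$ vanish at $t=0$. Hence (6) determines all the $W_\ell$, by induction on the degree in $t$ and then on $\ell$. Equivalently, put $Y=x-g'(x)$. Then $W=\sum_\ell W_\ell x^{-\ell-1}$ is the unique series $(u+\tau)/x+O(x^{-2})$ for which $W\cdot(Y-W)$ is a polynomial in $x$.

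We now exhibit this series. The substitution $x=z+(S-v)+R/z$ identifies $\Lambda((1/x))$ with $\Lambda((1/z))$, and
$$
z^{-1}=x^{-1}+(S-v)x^{-2}+\cdots .
$$
It turns $Y$ into the Laurent polynomial
$$
Y=z+S-v+R/z-f'(z+S+R/z).
$$
By (5), $[z^0]Y=0$ and $[z^{-1}]Y=u+\tau$. Write $Y=Y_++Y_-$, separating the positive and negative powers of $z$. The involution $z\mapsto R/z$ fixes $Y$, so it exchanges $Y_+$ and $Y_-$. Thus $Y_-\cdot(Y-Y_-)=Y_-Y_+$ is an invariant Laurent polynomial. It is therefore a polynomial in $z+R/z$, and hence in $x$. By uniqueness, $W=Y_-$.

Taking the coefficient of $x^{-2}$ gives
$$
\partial_vF=(u+\tau)(S-v)-C(R,S),\qquad\text{where } C(u,v)=[z^{-2}]f'(X). \tag{7}
$$
By (2) and (3),
$$
\partial_uC=[z^{-1}]f''(X)=u\,\partial_uB,
$$
$$
\partial_vC=u^2[z^2]f''(X)=u^2\,\partial_u(A_f/u)=u\,\partial_vB-A_f .
$$
That is, $dC=u\,dB-A_f\,dv$. We have $B(R,S)=S-v$ and $A_f(R,S)=R-u-\tau$, so the chain rule gives
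$$
\partial_v\big(C(R,S)\big)=R\,(\partial_vS-1)-(R-u-\tau)\,\partial_vS=(u+\tau)\,\partial_vS-R .
$$
Differentiating (7) in $v$ now proves the lemma. ∎

### 2.2. Lagrange inversion

Put
$$
\alpha_a=\frac{A^a}{a!},\qquad \beta_b=\frac{B^b}{b!},\qquad \Delta=(1-\partial_uA)(1-\partial_vB)-\partial_vA\;\partial_uB .
$$
We need the two-variable Lagrange–Good formula [12], and recall its classical proof by change of variables.

**Lemma 4.** *For every polynomial $G$ in $u,v,t_1,\dots,t_n$,*
$$
(G/\Delta)(R,S)=\sum_{a,b\ge0}\partial_u^a\partial_v^b\big(G\,\alpha_a\beta_b\big).
$$

*Proof.* Let $h(u,v)$ be smooth, with compact support inside an open disc $\Omega\subset\mathbb R^2$. For small real $t$, the map $\phi=(u-A,\,v-B)$ is a diffeomorphism from $\Omega$ onto a neighbourhood of the support of $h$. Its Jacobian is $\Delta>0$. By (5), the Taylor series of $\phi^{-1}$ in $t$ is $(R,S)$. Changing variables gives
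$$
\iint h\cdot\big((G/\Delta)\circ\phi^{-1}\big)=\iint_\Omega h(u-A,v-B)\,G .
$$
The Taylor series in $t$ of the right side is
$$
\sum_{a,b}(-1)^{a+b}\iint(\partial_u^a\partial_v^bh)\,G\alpha_a\beta_b=\sum_{a,b}\iint h\;\partial_u^a\partial_v^b(G\alpha_a\beta_b).
$$
Compare the coefficients of each monomial in $t$. Since $h$ is arbitrary, the lemma follows. ∎

Differentiating (5) in $v$ and solving the resulting linear system gives $\partial_vR=\big((\partial_vA)/\Delta\big)(R,S)$. Apply Lemma 3, and then Lemma 4 with $G=\partial_vA$. Since $\alpha_{a-1}\,\partial_vA=\partial_v\alpha_a$, we obtain
$$
\partial_v^3F=\sum_{a\ge1,\ b\ge0}\partial_u^{a-1}\partial_v^{b}\big(\beta_b\,\partial_v\alpha_a\big). \tag{8}
$$

### 2.3. Proof of Theorem 2

We factor $\partial_v^3$ out of the right side of (8), and then show that it can be cancelled.

**Factoring.** The terms of degree $n$ in $t$ are those with $a+b=n$. Those with $b\ge3$ already contain $\partial_v^3$. To treat $b=0,1,2$, recall from (3) that $\partial_uA=\partial_vB$ and $\partial_uB=(\partial_vA)/u$. The product rule then gives
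$$
\begin{aligned}
\partial_u\alpha_n+B\,\partial_v\alpha_{n-1}&=\partial_v(\alpha_{n-1}B),\\
\partial_u(\alpha_{n-1}B)+\beta_2\,\partial_v\alpha_{n-2}&=\partial_v\big(\alpha_{n-2}\beta_2+\alpha_n/u\big).
\end{aligned}
$$
Using these identities in turn, the three remaining terms add up to
$$
\partial_u^{n-3}\Big[\partial_u\partial_v\big(\partial_u\alpha_n+B\,\partial_v\alpha_{n-1}\big)+\partial_v^2\big(\beta_2\,\partial_v\alpha_{n-2}\big)\Big]
=\partial_v^3\,\partial_u^{n-3}\big(\alpha_{n-2}\beta_2+\alpha_n/u\big).
$$
Now extract the coefficient of $t_1\cdots t_n$ in (8). The coefficient of $\prod_{i\in I}t_i$ in $\alpha_{|I|}$ is $A_I$, and likewise $\beta_{|J|}$ gives $B_J$. We conclude that *the two sides of (4) have the same third derivative in $v$*, for every choice of $f_1,\dots,f_k$.

**Cancelling.** The difference of the two sides of (4) is multilinear in $f_1,\dots,f_k$. It can therefore be written as $E\big(f_1(x_1)\cdots f_k(x_k)\big)$, for a linear map
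$$
E:\mathbb Q[x_1,\dots,x_k]\longrightarrow\mathbb Q[u^{\pm1},v].
$$
Differentiating $f_i(x+v)$, $A_{f_i}$ or $B_{f_i}$ in $v$ has the effect of replacing $f_i$ by $f_i'$. Nothing else in (4) depends on $v$. So the product rule gives
$$
\partial_v\circ E=E\circ D,\qquad\text{where } D=\partial_{x_1}+\dots+\partial_{x_k}.
$$
Hence $E\circ D^3=\partial_v^3\circ E=0$.

The operator $D$ is surjective. Indeed $k\ge1$, and in the coordinates $x_1,\,x_2-x_1,\dots,x_k-x_1$ it is differentiation in the first coordinate. Therefore $E=0$. ∎

## 3. Tight maps

Theorem 1 is Theorem 2 evaluated on Chebyshev polynomials. For $d\ge1$, define the polynomial $P_d$ by
$$
P_d(w+w^{-1})=\frac{w^d+w^{-d}}d .
$$
The binomial theorem and the identity $P_d'(w+w^{-1})=(w^d-w^{-d})/(w-w^{-1})$ give, respectively,
$$
x^\ell=\text{const}+\sum_{d=1}^{\ell}d\binom{\ell}{(\ell-d)/2}P_d(x),\qquad
\sum_{d\ge1}P_d'(x)\,y^{d-1}=\frac1{1-xy+y^2}. \tag{9}
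$$
Here and below, a binomial coefficient with non-integer lower index is zero.

The next lemma is the usual pruning argument, as in [7, §4] and [4, §3.1]. For its relation to the substitution $x=w+w^{-1}$, see [5, 14].

**Lemma 5.** *For $n\ge3$, $1\le k\le n$ and $d_1,\dots,d_k\ge1$,*
$$
N_{0,n}(d_1,\dots,d_k,0,\dots,0)=\partial_u^{\,n-k}\langle P_{d_1},\dots,P_{d_k}\rangle_u\Big|_{u=1}.
$$

*Proof.* Let $L(f_1,\dots,f_k)=\partial_u^{n-k}\langle f_1,\dots,f_k\rangle_u|_{u=1}$. For $\ell_i\ge1$, the number $L(x^{\ell_1},\dots,x^{\ell_k})$ counts maps with $k$ labelled faces of degrees $\ell_i$, each with a distinguished corner, and $n-k$ distinct labelled marked vertices.

Forget the corners and repeatedly delete unmarked leaves. What remains is the smallest connected subgraph containing all cycles and all marked vertices. It is a tight map with the same $n$ boundaries. Since $n\ge3$ it has an edge, so its faces have degrees $d_i\ge1$.

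The original map is recovered by grafting a rooted plane tree in each corner of this tight map, with $(\ell_i-d_i)/2$ edges in total in face $i$, and then choosing one of the $\ell_i$ corners of face $i$. There are no automorphisms, so the ballot formula gives
$$
L(x^{\ell_1},\dots,x^{\ell_k})=\sum_{1\le d_i\le \ell_i}N_{0,n}(d_1,\dots,d_k,0,\dots,0)\prod_{i=1}^kd_i\binom{\ell_i}{(\ell_i-d_i)/2}.
$$
The form $L$ vanishes when an entry is constant; for $k=1$ this is because $\partial_u^{n-1}u=0$. By (9), the same equations therefore hold with $L(P_{d_1},\dots,P_{d_k})$ in place of $N_{0,n}$. The system is triangular with nonzero diagonal, so the two solutions agree. ∎

**Lemma 6.** *Let $m\in\frac12\mathbb Z_{\ge0}$. Put $(\mathsf A,\mathsf B)=(A_{P_{2m}},B_{P_{2m}})$ if $m>0$, and $(\mathsf A,\mathsf B)=(1,0)$ if $m=0$. With $u=1+\rho$,*
$$
[\rho^rv^s]\,\mathsf A=\pi^{(1)}_{r,s}(m),\qquad[\rho^rv^s]\,\mathsf B=\pi^{(0)}_{r,s}(m),\qquad[\rho^rv^s]\,(\mathsf A/u)=\pi^{(-1)}_{r,s}(m).
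$$

*Proof.* Suppose $m>0$. By (2), the three functions are $[z^{-\epsilon}]P_{2m}'(X)$ for $\epsilon=1,0,-1$. We have
$$
1-Xy+y^2=(1-yz)(1-y/z)-y(v+\rho/z).
$$
With $j=r+s$, the geometric series therefore gives
$$
[\rho^rv^s]\frac1{1-Xy+y^2}=\binom js\,y^jz^{-r}\sum_{p,q\ge0}\binom{p+j}j\binom{q+j}j(yz)^p(y/z)^q .
$$
By (9), we want the coefficient of $y^{2m-1}z^{-\epsilon}$. With $e=s+1+\epsilon$, this forces
$$
p+j=m-\tfrac e2+j,\qquad q+j=m+\tfrac e2-1 .
$$
If $m-e/2\notin\mathbb Z$, there is no such term. Otherwise both displayed numbers are integers at least $m-1>-1$, hence nonnegative. The product of binomials then vanishes by itself whenever $p<0$ or $q<0$. So the coefficient is always given by (1).

Suppose $m=0$. Then $\pi^{(\epsilon)}_{r,s}(0)$ is nonzero only if $e$ is even and $e/2\notin\{1,\dots,j\}$. This leaves two cases: $(\epsilon,r,s)=(1,0,0)$, with value $1$, and $(\epsilon,s)=(-1,0)$, with value $(-1)^r$. These are exactly the nonzero coefficients of $1$, $0$ and $1/(1+\rho)$. ∎

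**Proof of Theorem 1.** Let $(A_i,B_i)$ be the pair attached to $m_i$ in Lemma 6. By Lemma 5 and Theorem 2, $N_{0,n}(2m_1,\dots,2m_n)$ is the right side of (4) at $(u,v)=(1,0)$. That expression is symmetric in the pairs $(A_i,B_i)$, so the positions of the zero lengths do not matter.

Consider a term $(I,J)$ of the first sum in (4). Let $\epsilon_i=1$ for $i\in I$ and $\epsilon_i=0$ for $i\in J$. Put $r=|I|-1$ and $s=|J|-2\ge1$. By Lemma 6, the value of the term at $(1,0)$ is
$$
r!\,(s-1)!\,[\rho^rv^s]\big(B_J\cdot v\,\partial_vA_I\big)
=r!\,(s-1)!\sum_{\substack{r_1+\dots+r_n=r\\ s_1+\dots+s_n=s}}\Big(\sum_i\epsilon_is_i\Big)\prod_i\pi^{(\epsilon_i)}_{r_i,s_i}(m_i).
$$
Summing over $(I,J)$ gives $\Sigma_1$.

In the other two parts of (4), applying $\partial_u^{n-3}$ and evaluating at $(1,0)$ amounts to taking $(n-3)!\,[\rho^{n-3}v^0]$. Write $A_{[n]}/u=(A_1/u)A_2\cdots A_n$. By Lemma 6, these parts are $\Sigma_2$ and $\Sigma_3$. This proves the formula and its symmetry. By (1), it is a polynomial in the $m_i^2$ once the parities of the $2m_i$ are fixed.

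Finally, $\pi^{(\epsilon)}_{r,s}(m)\ne0$ forces $2m\equiv s+\epsilon-1\pmod2$. This gives the vanishing statements for $\Sigma_2$ and $\Sigma_3$. In a nonzero term of $\Sigma_1$, the integers $c_i=s_i+\epsilon_i-1\ge-1$ sum to $-2$. One of them is positive, because $\sum\epsilon_is_i\neq0$. So at least three of them equal $-1$, and the corresponding lengths are odd. ∎

**Remark.** Taking $f_i=x^{2m_i}/(2m_i)$ in Theorem 2 counts all planar maps with labelled faces of degrees $2m_i$, tight or not. The expansion above is unchanged, except that $\pi^{(\epsilon)}_{r,s}(m)$ is replaced by the multinomial coefficient
$$
[\rho^rv^sz^{-\epsilon}]\,(z+z^{-1}+\rho/z+v)^{2m-1}.
$$
Thus the same argument proves Tutte's slicings formula [15] and its extension to arbitrary parities [4, §3.2].
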